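\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FS}{FS}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\delb}{\bar\partial}
\newcommand{\diff}{\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Osculating frames and the Hessian of balancing energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fine proved that the Hessians of balancing energy on a polarised K\"ahler manifold converge to the Hessian of Mabuchi energy, together with their eigenvalues and eigenspaces. We give a short proof of these theorems, with the same error terms. It rests on expanding the action of a Hermitian matrix in the frame formed by the Kodaira embedding and its first two derivatives. The analytic inputs are the leading term of the Bergman function, H\"ormander's estimate and standard elliptic theory. No expansion of Toeplitz kernels is needed, there is no induction over the spectrum, and the automorphism group need not be discrete.
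\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $L\to X^n$ be an ample line bundle over a compact complex manifold, and let $h$ be a Hermitian metric on $L$ with K\"ahler form $\omega=\frac{i}{2\pi}F_h$. Constant scalar curvature metrics in $c_1(L)$ are the critical points of Mabuchi energy. Balanced embeddings of $X$ by sections of $L^k$ are the critical points of a function on a finite-dimensional space, balancing energy. Donaldson \cite{donaldson} showed that the second problem approximates the first as $k\to\infty$, and Fine \cite{fine} showed that the approximation extends to the Hessians. Our purpose is to give a simpler proof of Fine's results. We first recall the two Hessians.

For a real function $f$ with Hamiltonian vector field $v_f$, put $\D f=\delb v_f$. The Hessian of Mabuchi energy is the fourth-order elliptic operator $\D^*\D$ on $C^\infty(X,\R)$. We list its eigenvalues with multiplicity as $\lambda_0\le\lambda_1\le\cdots$.

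Write $\diff V=\omega^n/n!$, and let $\Hilb_k(h)$ be the $L^2$ inner product which $h^k$ and $\diff V$ define on $H^0(X,L^k)$. For large $k$, an orthonormal basis $s_0,\dots,s_{n_k}$ embeds $X$ in $\CP^{n_k}$. Let $\omega_k\in kc_1(L)$ be the restriction of the Fubini--Study form. A Hermitian matrix $A$ of size $n_k+1$ determines a function
\[
H(A)([x])=\frac{(Ax,x)}{4\pi|x|^2}
\]
on $\CP^{n_k}$, whose gradient $\xi_A$ is a holomorphic vector field. We use the same symbol $H(A)$ for its restriction to $X$. Let $P_kA$ be the component of $\xi_A|_X$ normal to $X$. The Hessian of balancing energy is the operator $P_k^*P_k$ on Hermitian matrices given by
\[
\tr(A\,P_k^*P_kB)=\re\int_X(P_kA,P_kB)_{\mathrm{FS}}\,\frac{\omega_k^n}{n!}.
\]
We list its eigenvalues with multiplicity as $\nu_{0,k}\le\nu_{1,k}\le\cdots$.

Thus $H$ takes matrices to functions. In the other direction, the derivative of $\Hilb_k$ along $e^{4\pi tf}h$ is the matrix
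\[
(Q_{f,k})_{\alpha\beta}=\int_X(4\pi kf+\Delta f)(s_\alpha,s_\beta)_{h^k}\,\diff V,
\]
where $\Delta$ is the positive Laplacian of $\omega$.

\subsection{Statement of results}\label{results}

The following statements contain Theorems 2, 3 and 4 of \cite{fine}. The last two are proved there when $\Aut(X,L)/\C^*$ is discrete; we make no such assumption. By a \emph{compact family} we mean a set of uniformly equivalent K\"ahler metrics in $c_1(L)$ which is compact in the $C^\infty$ topology.

\begin{theorem}\label{hessians}
For $f,g\in C^\infty(X,\R)$,
\[
\tr\big(Q_{f,k}\,P_k^*P_kQ_{g,k}\big)=\frac{k^n}{4\pi}\int_Xf\,\D^*\D g\,\diff V+O(k^{n-1}).
\]
The estimate is uniform for $f,g$ in a compact subset of $C^\infty(X,\R)$ and $\omega$ in a compact family.
\end{theorem}

\begin{theorem}\label{eigenvalues}
For each $j\ge0$, uniformly for $\omega$ in a compact family,
\[
\nu_{j,k}=\frac{\lambda_j}{64\pi^3k^2}+O(k^{-3}).
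\]
\end{theorem}

For $p\le q$, let $V_{p,q}$ be the sum of the eigenspaces of $\D^*\D$ with eigenvalue in $[\lambda_p,\lambda_q]$. Let $F_{p,q,k}$ be the sum of the eigenspaces of $P_k^*P_k$ with eigenvalue in $[\nu_{p,k},\nu_{q,k}]$.

\begin{theorem}\label{eigenspaces}
Given an integer $r\ge0$ and a compact family, there is a constant $C$ such that the following hold for every $\omega$ in the family.
\begin{enumerate}
\item For $k\ge C$ and $A,B\in F_{0,r,k}$,
\[
\big|\tr(AB)-16\pi^2k^n\langle H(A),H(B)\rangle_{L^2(\omega)}\big|
\le Ck^{-1}\tr(A^2)^{1/2}\tr(B^2)^{1/2}.
\]
\item Let $0\le p\le q\le r$ and $0<\delta\le1$. Suppose that $\lambda_{q+1}-\lambda_q\ge\delta$ and, if $p>0$, that $\lambda_p-\lambda_{p-1}\ge\delta$. For $\phi\in V_{p,q}$ with $\|\phi\|_{L^2}=1$, let $A_{\phi,k}\in F_{p,q,k}$ minimise $\|H(A)-\phi\|_{L^2}$. Then, for $k\ge C/\delta$,
\[
\|H(A_{\phi,k})-\phi\|^2_{L^2_2(\omega)}\le C\delta^{-2}k^{-1}.
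\]
\end{enumerate}
\end{theorem}

Fine states part 2 for $\lambda_{p-1}<\lambda_p=\dots=\lambda_q<\lambda_{q+1}$. If this holds throughout a compact family, then continuity of the eigenvalues supplies a common $\delta$, and we recover his uniform estimate. The remark after Theorem 4 of \cite{fine} can be read as claiming uniformity even when the gaps shrink to zero within the family. The proof in \cite[\S7.2]{fine} divides by the gap, and we show in \S\ref{gap} that this stronger reading is false. Eigenvalues which approach one another must be grouped together, as part 2 allows.

\subsection{The argument and earlier work}

Regard $z=(s_0,\dots,s_{n_k})$ as a vector-valued section of $L^k$. With the Fubini--Study metric on $L^k$, the vectors $z$, $\nabla z$ and $\nabla^2z$ span mutually orthogonal spaces at each point. The components of $Az$ in these spaces are given by $H(A)$, $\delb H(A)$ and the covariant derivative $\nabla^{0,1}\delb H(A)$, which is essentially $\D H(A)$. Since $P_kA$ is the part of $Az$ orthogonal to $z$ and $\nabla z$, Bessel's inequality bounds $\|P_kA\|$ below in terms of $\|\D H(A)\|$. This is done in \S\ref{frame}.

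Conversely, given $f$, we write down the three-term expansion that $Az$ would have if $H(A)$ were a multiple of $f$. This section is almost holomorphic, so by H\"ormander's estimate it is close to its holomorphic projection, which is almost a multiple of $Q_{f,k}z$. Thus Bessel's inequality is asymptotically sharp on $Q_{f,k}$. This gives Theorem \ref{hessians} in \S\ref{toeplitz}. In \S\ref{spectrum}, Theorem \ref{eigenvalues} follows from the min--max principle and Theorem \ref{eigenspaces} from a quasimode estimate. The proofs are complete at that point; \S\ref{complements} contains two complements.

For comparison, \cite{fine} derives Theorem \ref{hessians} from Ma and Marinescu's computation \cite{mm-paper} of the first three coefficients of Toeplitz kernels, the two leading orders cancelling. It then proves Theorems \ref{eigenvalues} and \ref{eigenspaces} by a joint induction over spectral gaps, using an estimate of Phong and Sturm \cite{phong-sturm}. Analogous results for other functionals appear in \cite{kms,takahashi}. Ioos and Polterovich \cite{ioos-polterovich} give another route to the first positive eigenvalue at balanced embeddings, with error $o(k^{-2})$. It goes through the spectral theory of the Berezin transform \cite{ikps} and also relies on Toeplitz expansions.

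Several of our ingredients have precedents. The last identity of Lemma \ref{orthogonality} is the Gauss equation, whose use in this problem is due to Phong and Sturm \cite{phong-sturm} and, with the sharp constant, to Fine \cite[\S6]{fine}. The first two terms of the section \eqref{sigma} form the Kostant--Souriau operator, and identifying its projection by integration by parts is Tuynman's lemma \cite{tuynman}. Higher-order Kostant--Souriau operators approximating Toeplitz operators are studied by Chan, Leung, Li and Yau \cite{clly}. Berndtsson \cite[\S4]{berndtsson} used $\delb$-estimates and the Bergman function to obtain $\|\D f\|^2$ as a limit of traces of curvatures of direct image bundles. The contribution here is to match the expansion of $Az$ against \eqref{sigma}, so that both bounds come from a single identity.

\subsection{Analytic tools}

We use three standard facts. Each holds for all large $k$, with constants that are uniform over compact families.

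\medskip\noindent\emph{The Bergman function.} The function $\rho_k=\sum_\alpha|s_\alpha|^2_{h^k}$ satisfies
\begin{equation}\label{bergman}
k^{-n}\rho_k=1+O(k^{-1})\quad\text{in }C^l\text{ for every }l.
\end{equation}
This is the leading term of the theorem of Tian, Catlin and Zelditch \cite{tian,catlin,zelditch}. For the uniformity see \cite[Proposition 6]{donaldson} or \cite[Theorem 4.1.1]{mm-book}.

\medskip\noindent\emph{H\"ormander's estimate.} Let $\Pi$ be the $L^2$-orthogonal projection onto $H^0(X,L^k)$. Every smooth section $\sigma$ of $L^k$ satisfies
\begin{equation}\label{hormander}
\int_X|\sigma-\Pi\sigma|^2_{h^k}\,\diff V\le Ck^{-1}\int_X|\delb\sigma|^2_{h^k,\omega}\,\diff V.
\end{equation}
This is the usual $L^2$ estimate \cite{hormander}, \cite[\S1.5]{mm-book} for $L^k\otimes K_X^{-1}$, whose curvature is at least $\pi k\omega$ for large $k$.

\medskip\noindent\emph{Ellipticity.} Put $\E(f,g)=\int_Xf\,\D^*\D g\,\diff V$ and $\E(f)=\E(f,f)$. Since $\D$ has injective symbol,
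\begin{equation}\label{elliptic}
\|f\|^2_{L^2_2}\le C\big(\|f\|^2_{L^2}+\E(f)\big).
\end{equation}
For fixed $j$, the eigenvalue $\lambda_j$ is bounded over a compact family, by min--max. So is each $C^l$ norm of a corresponding unit eigenfunction, by elliptic regularity.

\subsection{Conventions}

Our normalisations are those of \cite{fine}. Hermitian products are linear in the first argument. In a coframe with $2\pi\omega=i\sum\theta^a\wedge\bar\theta^a$, with subscripts denoting covariant derivatives,
\begin{equation}\label{conventions}
\Delta f=-4\pi\sum_af_{\bar aa},\qquad|\D f|^2=8\pi^2\sum_{a,b}|f_{\bar a\bar b}|^2.
\end{equation}
Norms of functions are taken with respect to $\omega$. Throughout, $k$ is large. The constants $C$, and those implied by $O(\cdot)$, are independent of $k$ and of any matrices involved. They come only from \eqref{bergman}--\eqref{elliptic} and from bounds on finitely many derivatives of the data, so they are uniform in the sense required by the theorems.

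\section{The osculating frame}\label{frame}

Give $L^k$ the Fubini--Study metric $h_k=h^k/\rho_k$, whose K\"ahler form is $\omega_k$. Give $X$ the metric $\tilde\omega_k=k^{-1}\omega_k$, with volume form $\diff V_k$. Define a function $\psi$ by $k^{-n}\rho_k\,\diff V=e^\psi\diff V_k$. Since $\omega_k=k\omega+\frac{i}{2\pi}\partial\delb\log\rho_k$, it follows from \eqref{bergman} that
\begin{equation}\label{close}
\tilde\omega_k=\omega+O(k^{-1}),\qquad\psi=O(k^{-1})\quad\text{in }C^l\text{ for every }l.
\end{equation}
From now on, covariant derivatives refer to $h_k$ and $\tilde\omega_k$, components are taken in a coframe with $2\pi\tilde\omega_k=i\sum\theta^a\wedge\bar\theta^a$, and repeated indices are summed. For sections of $L^k\otimes\C^{n_k+1}$ we use the pointwise product $(\cdot,\cdot)$ induced by $h_k$, and we put
\[
\langle\sigma,\tau\rangle=\re\int_X(\sigma,\tau)\,\diff V_k,\qquad\|\sigma\|^2=\langle\sigma,\sigma\rangle.
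\]

The column vector $z=(s_0,\dots,s_{n_k})$ is a holomorphic section of this bundle, and $|z|=1$. Write $z_a=\nabla_az$ and $z_{ab}=\nabla_b\nabla_az=z_{ba}$. The curvature of $h_k$ is $k\,\theta^a\wedge\bar\theta^a$, so commuting derivatives gives
\begin{equation}\label{commute}
\nabla_{\bar c}z_a=-k\delta_{ac}z,\qquad
\nabla_{\bar c}z_{ab}=-k(\delta_{ac}z_b+\delta_{bc}z_a)+R_{ab\bar c\bar d}\,z_d.
\end{equation}
Here $R$ is the curvature tensor of $\tilde\omega_k$, up to sign and ordering of indices. It is bounded, by \eqref{close}.

For a Hermitian matrix $A$, put $u_A=(Az,z)=4\pi H(A)$. Since $Az$ is holomorphic,
\begin{equation}\label{derivatives}
(u_A)_{\bar a}=(Az,z_a),\qquad(u_A)_{\bar a\bar b}=(Az,z_{ab}).
\end{equation}

\begin{lemma}\label{orthogonality}
At each point $(z,z_a)=(z,z_{ab})=(z_{ab},z_c)=0$, and
\[
(z_a,z_c)=k\delta_{ac},\qquad
(z_{ab},z_{cd})=k^2(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})+O(k).
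\]
\end{lemma}

\begin{proof}
Taking $A$ to be the identity in \eqref{derivatives} gives $(z,z_a)=(z,z_{ab})=0$. Apply $\nabla_{\bar c}$ to $(z_a,z)=0$ and to $(z_{ab},z)=0$. By \eqref{commute}, this gives $(z_a,z_c)=k\delta_{ac}$ and $(z_{ab},z_c)=0$. Applying $\nabla_{\bar d}$ to the last equation gives $(z_{ab},z_{cd})=-(\nabla_{\bar d}z_{ab},z_c)$, and \eqref{commute} evaluates the right-hand side.
\end{proof}

By \eqref{derivatives} and Lemma \ref{orthogonality}, there is a pointwise orthogonal decomposition
\begin{equation}\label{decomposition}
Az=u_Az+\frac1k(u_A)_{\bar a}z_a+\frac1{4\pi k}N_A,
\end{equation}
which defines a section $N_A$ orthogonal to $z$ and to every $z_a$.

This section is a multiple of $P_kA$. Indeed, identify the tangent space to $\CP^{n_k}$ at $[z]$ with $z^\perp$. The Fubini--Study metric is then $\pi^{-1}|\cdot|^2$, the tangent space to $X$ is spanned by the $z_a$, and $\xi_A=\frac12(Az-u_Az)$. Hence $|P_kA|_{\mathrm{FS}}^2=|N_A|^2/(64\pi^3k^2)$. We therefore set
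\begin{equation}\label{forms}
\langle A,B\rangle=k^{-n}\tr(AB),\qquad
\E_k(A,B)=64\pi^3k^2\langle A,P_k^*P_kB\rangle=\langle N_A,N_B\rangle.
\end{equation}
We write $|A|^2=\langle A,A\rangle$ and $\E_k(A)=\E_k(A,A)$, and introduce the norm
\[
\|A\|_*^2=|A|^2+\E_k(A).
\]

For a real function $f$, define
\[
Jf=\frac{2\pi}{k}f_{\bar a\bar b}\,z_{ab}.
\]
Like $N_A$, this is pointwise orthogonal to $z$ and the $z_a$. The next lemma compares the two Hessians.

\begin{lemma}\label{comparison}
For all Hermitian $A$ and all $f\in C^\infty(X,\R)$, with constants independent of $f$,
\begin{align}
\langle N_A,Jf\rangle&=\E(u_A,f)+O(k^{-1})\|u_A\|_{L^2_2}\|f\|_{L^2_2},\label{pairing}\\
\|N_A-Jf\|^2&=\E_k(A)-\E(u_A)+\E(u_A-f)+O(k^{-1})\big(\|u_A\|^2_{L^2_2}+\|f\|^2_{L^2_2}\big).\label{identity}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{derivatives}, \eqref{decomposition} and Lemma \ref{orthogonality}, at each point
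\[
(N_A,Jf)=8\pi^2(u_A)_{\bar a\bar b}\overline{f_{\bar a\bar b}},\qquad
|Jf|^2=8\pi^2\big(1+O(k^{-1})\big)f_{\bar a\bar b}\overline{f_{\bar a\bar b}}.
\]
Integrate these equations. By \eqref{close}, replacing $\tilde\omega_k$ by $\omega$ in the integrals costs $O(k^{-1})$ times the product of the $L^2_2$ norms. In view of \eqref{conventions}, we obtain \eqref{pairing} and $\|Jf\|^2=\E(f)+O(k^{-1})\|f\|^2_{L^2_2}$. Expanding $\|N_A-Jf\|^2$ now gives $\E_k(A)-2\E(u_A,f)+\E(f)$, up to the stated error. This is \eqref{identity}.
\end{proof}

\begin{proposition}\label{down}
For all Hermitian $A$ and $B$:
\begin{enumerate}
\item[(a)] $\|u_A\|_{L^2_2}\le C\|A\|_*$;
\item[(b)] $\E(u_A)\le\E_k(A)+Ck^{-1}\|A\|_*^2$;
\item[(c)] $|\langle A,B\rangle-\langle u_A,u_B\rangle_{L^2}|\le Ck^{-1}\|A\|_*\|B\|_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Orthonormality of the $s_\alpha$ gives $\langle A,B\rangle=\re\int_X(Az,Bz)\,e^\psi\diff V_k$. By \eqref{decomposition}, this reads
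\begin{equation}\label{parseval}
\langle A,B\rangle=\re\int_X\Big(u_Au_B+\frac1k(u_A)_{\bar a}\overline{(u_B)_{\bar a}}+\frac{(N_A,N_B)}{16\pi^2k^2}\Big)e^\psi\diff V_k.
\end{equation}
In particular $\|u_A\|_{L^2}\le C|A|$. Taking $f=u_A$ in \eqref{identity}, whose left-hand side is non-negative, gives
\[
\E(u_A)\le\E_k(A)+Ck^{-1}\|u_A\|^2_{L^2_2}.
\]
Insert both bounds in \eqref{elliptic} and absorb the term $Ck^{-1}\|u_A\|^2_{L^2_2}$ on the left. This proves (a), and hence (b). Part (c) follows from \eqref{parseval}, part (a) and $e^\psi\diff V_k=(1+O(k^{-1}))\diff V$.
\end{proof}

\section{The Hessian on Toeplitz matrices}\label{toeplitz}

In this section $f$ ranges over a bounded subset of $C^\infty(X,\R)$, on which the constants may depend. Put $T_f=(4\pi k)^{-1}Q_{f,k}$. Letting $\Pi$ act on each component of a vector-valued section, the definition of $Q_{f,k}$ says that
\begin{equation}\label{Tf}
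T_fz=\Pi\Big(\Big(f+\frac{\Delta f}{4\pi k}\Big)z\Big).
\end{equation}
Guided by \eqref{decomposition}, we compare this with the section
\begin{equation}\label{sigma}
\sigma_f=fz+\frac1kf_{\bar a}z_a+\frac1{2k^2}f_{\bar a\bar b}z_{ab}
=fz+\frac1kf_{\bar a}z_a+\frac1{4\pi k}Jf.
\end{equation}

\begin{lemma}\label{approximation}
$\|T_fz-\sigma_f\|\le Ck^{-3/2}$.
\end{lemma}

\begin{proof}
The $L^2$ product defining $\Pi$ is $k^n\int_X(\cdot,\cdot)\,e^\psi\diff V_k$. So $\Pi$ is uniformly bounded for $\|\cdot\|$. Likewise \eqref{hormander}, summed over the components, holds for $\|\cdot\|$.

We first show that $\sigma_f$ is close to $\Pi\sigma_f$. By \eqref{commute},
\begin{align*}
\nabla_{\bar c}\sigma_f
&=f_{\bar c}z+\Big(\frac1kf_{\bar a\bar c}z_a-f_{\bar c}z\Big)
+\Big(\frac{f_{\bar a\bar b\bar c}z_{ab}+f_{\bar a\bar b}R_{ab\bar c\bar d}z_d}{2k^2}-\frac1kf_{\bar a\bar c}z_a\Big)\\
&=\frac{f_{\bar a\bar b\bar c}z_{ab}+f_{\bar a\bar b}R_{ab\bar c\bar d}z_d}{2k^2}.
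\end{align*}
Lemma \ref{orthogonality} gives $|z_{ab}|\le Ck$ and $|z_d|=k^{1/2}$. Hence $|\delb\sigma_f|\le Ck^{-1}$, and \eqref{hormander} gives $\|\sigma_f-\Pi\sigma_f\|\le Ck^{-3/2}$.

Next we identify $\Pi\sigma_f$. For $s\in H^0(X,L^k)$, let $w=(z,s)$ be the $\C^{n_k+1}$-valued function obtained by pairing each component of $z$ with $s$. Since $s$ is holomorphic, $w_a=(z_a,s)$ and $w_{ab}=(z_{ab},s)$. Integration by parts gives
\[
\int_X(\sigma_f,s)\,e^\psi\diff V_k
=\int_X\Big(fw+\frac{f_{\bar a}w_a}{k}+\frac{f_{\bar a\bar b}w_{ab}}{2k^2}\Big)e^\psi\diff V_k
=\int_X\tilde f\,(z,s)\,e^\psi\diff V_k,
\]
where
\[
\tilde f=f-\frac1ke^{-\psi}(e^\psi f_{\bar a})_a+\frac1{2k^2}e^{-\psi}(e^\psi f_{\bar a\bar b})_{ba}.
\]
Thus $\Pi\sigma_f=\Pi(\tilde fz)$. By \eqref{conventions} and \eqref{close}, $\tilde f=f+\Delta f/(4\pi k)+O(k^{-2})$ in $C^0$. Since $|z|=1$, comparison with \eqref{Tf} gives $\|\Pi\sigma_f-T_fz\|\le Ck^{-2}$.
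\end{proof}

\begin{proposition}\label{up}
We have $\|T_f\|_*\le C$, and:
\begin{enumerate}
\item[(a)] $\|u_{T_f}-f\|_{L^2}\le Ck^{-3/2}$ and $\|u_{T_f}-f\|_{L^2_2}\le Ck^{-1/2}$;
\item[(b)] $\E_k(T_f)=\E(f)+O(k^{-1})$;
\item[(c)] $\E_k(A,T_f)=\E(u_A,f)+O(k^{-1/2})\|A\|_*$ for all Hermitian $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u=u_{T_f}$. Subtracting \eqref{sigma} from \eqref{decomposition} gives
\[
T_fz-\sigma_f=(u-f)z+\frac1k(u-f)_{\bar a}z_a+\frac1{4\pi k}(N_{T_f}-Jf).
\]
The three terms are pointwise orthogonal, so Lemma \ref{approximation} implies
\begin{equation}\label{components}
\|u-f\|_{L^2}\le Ck^{-3/2},\qquad\|N_{T_f}-Jf\|\le Ck^{-1/2}.
\end{equation}
By Lemma \ref{orthogonality}, $\|\sigma_f\|$ and $\|Jf\|$ are bounded. Hence so are $|T_f|\le C\|T_fz\|$ and $\E_k(T_f)=\|N_{T_f}\|^2$. That is, $\|T_f\|_*\le C$, and then $\|u\|_{L^2_2}\le C$ by Proposition \ref{down}(a).

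Now \eqref{identity} and \eqref{components} give
\[
\big(\E_k(T_f)-\E(u)\big)+\E(u-f)=O(k^{-1}).
\]
The first summand is at least $-Ck^{-1}$, by Proposition \ref{down}(b), and the second is non-negative. So each is $O(k^{-1})$. With \eqref{elliptic}, this completes (a). It also gives (b), because
\[
\E(u)=\E(f)+2\langle u-f,\D^*\D f\rangle_{L^2}+\E(u-f)=\E(f)+O(k^{-1}).
\]
For (c), write $\E_k(A,T_f)=\langle N_A,Jf\rangle+\langle N_A,N_{T_f}-Jf\rangle$. Apply \eqref{pairing} and Proposition \ref{down}(a) to the first term. Apply \eqref{components} and $\|N_A\|\le\|A\|_*$ to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hessians}]
By \eqref{forms}, $\tr(Q_{f,k}P_k^*P_kQ_{g,k})=\frac{k^n}{4\pi}\E_k(T_f,T_g)$. Apply Proposition \ref{up}(b) to $f+g$ and $f-g$, and subtract.
\end{proof}

\section{Convergence of eigenvalues and eigenspaces}\label{spectrum}

The eigenvalues of the form $\E_k$ with respect to $\langle\cdot,\cdot\rangle$ are $\hat\nu_j=64\pi^3k^2\nu_{j,k}$. In this section the constants may also depend on an upper bound for the indices involved.

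\begin{proof}[Proof of Theorem \ref{eigenvalues}]
Let $f$ have unit $L^2$ norm and lie in the span of the first $j+1$ eigenfunctions of $\D^*\D$. Propositions \ref{down}(c) and \ref{up} give
\[
|T_f|^2\ge1-Ck^{-1},\qquad\E_k(T_f)\le\lambda_j+Ck^{-1}.
\]
So $f\mapsto T_f$ is injective on this $(j+1)$-dimensional space, and min--max gives $\hat\nu_j\le\lambda_j+Ck^{-1}$.

Conversely, let $A$ have $|A|=1$ and lie in the span of the first $j+1$ eigenvectors of $\E_k$. The bound just proved gives $\|A\|_*^2\le1+\hat\nu_j\le C$. So Proposition \ref{down} gives
\[
\|u_A\|^2_{L^2}\ge1-Ck^{-1},\qquad\E(u_A)\le\hat\nu_j+Ck^{-1}.
\]
Min--max now gives $\lambda_j\le\hat\nu_j+Ck^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigenspaces}]
On $F_{0,r,k}$ we have $\|A\|_*^2\le(1+\hat\nu_r)|A|^2\le C|A|^2$. Part 1 is therefore Proposition \ref{down}(c) multiplied by $k^n$. Combining it with Proposition \ref{down}(a), we also obtain
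\begin{equation}\label{equivalence}
\|u_A\|_{L^2_2}\le C|A|\le C'\|u_A\|_{L^2}\qquad\text{for }A\in F_{0,r,k}.
\end{equation}
In particular $H$ is injective on $F_{p,q,k}$, so $A_{\phi,k}$ is well defined.

For part 2, suppose first that $\phi$ is a unit eigenfunction with eigenvalue $\lambda\in[\lambda_p,\lambda_q]$. For every Hermitian $A$, Propositions \ref{down} and \ref{up} give
\begin{align*}
\E_k(A,T_\phi)&=\lambda\langle u_A,\phi\rangle_{L^2}+O(k^{-1/2})\|A\|_*,\\
\langle A,T_\phi\rangle&=\langle u_A,\phi\rangle_{L^2}+O(k^{-1})\|A\|_*.
\end{align*}
Thus $T_\phi$ is an approximate eigenvector, in the sense that
\begin{equation}\label{quasimode}
\big|\E_k(A,T_\phi)-\lambda\langle A,T_\phi\rangle\big|\le Ck^{-1/2}\|A\|_*.
\end{equation}

Write $T_\phi=B_-+A'+B_+$, where $A'\in F_{p,q,k}$ and $B_-$, $B_+$ collect the eigenvectors with eigenvalue below $\hat\nu_p$ and above $\hat\nu_q$ respectively. Apply Theorem \ref{eigenvalues} with $j=q+1$ and, if $p>0$, with $j=p-1$. For $k\ge C/\delta$ it shows that each eigenvalue $\hat\nu$ occurring in $B_\pm$ satisfies $\pm(\hat\nu-\lambda)\ge\delta/2$. Since $\lambda$ is bounded, it follows that $\pm(\hat\nu-\lambda)\ge C^{-1}\delta(1+\hat\nu)$. Taking $A=B_+-B_-$ in \eqref{quasimode} gives
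\[
C^{-1}\delta\,\|B_+-B_-\|_*^2\le Ck^{-1/2}\|B_+-B_-\|_*.
\]
Hence $\|T_\phi-A'\|_*=\|B_+-B_-\|_*\le C\delta^{-1}k^{-1/2}$. By Propositions \ref{down}(a) and \ref{up}(a),
\begin{equation}\label{near}
\|u_{A'}-\phi\|_{L^2_2}\le C\delta^{-1}k^{-1/2}.
\end{equation}
Any unit $\phi\in V_{p,q}$ is a combination of at most $r+1$ orthonormal eigenfunctions, with coefficients at most $1$ in modulus. So \eqref{near} holds for every such $\phi$, for some $A'\in F_{p,q,k}$.

Finally, $H(A_{\phi,k})$ is the $L^2$-orthogonal projection of $\phi$ onto $H(F_{p,q,k})$, and this space contains $u_{A'}$. By \eqref{equivalence},
\[
\|H(A_{\phi,k})-u_{A'}\|_{L^2_2}\le C\|H(A_{\phi,k})-u_{A'}\|_{L^2}\le C\|\phi-u_{A'}\|_{L^2}.
\]
Together with \eqref{near}, this proves part 2.
\end{proof}

\section{Two complements}\label{complements}

\subsection{Balanced embeddings}

Let $h^{(k)}$ be a sequence of metrics whose K\"ahler forms equal $\omega+O(k^{-1})$ in every $C^l$. Define the $k$th embedding, and $Q_{f,k}$, using $h^{(k)}$ in place of $h$. By the uniformity of \eqref{bergman} and \eqref{hormander}, both \eqref{close} and H\"ormander's estimate remain valid. The Laplacian in \eqref{Tf} changes by $O(k^{-1})$, which is absorbed by the $O(k^{-2})$ error in Lemma \ref{approximation}. Hence all three theorems hold for this sequence, with the same proofs.

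Suppose that $\omega$ has constant scalar curvature and $\Aut(X,L)/\C^*$ is discrete. Donaldson's balanced inner products are multiples of $\Hilb_k(h^{(k)})$ for just such a sequence; see \cite{donaldson} and \cite[\S8]{fine}. We therefore recover \cite[Theorem 7]{fine}, now with rates of convergence for the eigenvalues and eigenspaces.

\subsection{The spectral gap is needed}\label{gap}

The following example concerns only the interpretation of uniformity discussed in \S\ref{results}. The idea is that two metrics can induce the same embedding while having very different first eigenspaces.

\begin{proposition}
There are a polarised surface with $\Aut(X,L)/\C^*$ finite, a compact family and a constant $c_0>0$ with the following property. For infinitely many $k$, some metric in the family has $\lambda_0<\lambda_1=\lambda_2<\lambda_3$ and a unit $\phi\in V_{1,2}$ whose $L^2$ distance from $H(F_{1,2,k})$ is at least $c_0$.
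\end{proposition}

\begin{proof}
Let $\Sigma=\C/(\Z+\frac i2\Z)$, with coordinate $x+iy$. Take a line bundle $\ell\to\Sigma$ of degree one, with a metric $h_0$ whose K\"ahler form is $2\,\diff x\wedge\diff y$. The first positive eigenvalue $\Lambda_0$ of $\D^*\D$ has eigenspace spanned by $\cos2\pi x$ and $\sin2\pi x$.

For $m$ a positive multiple of $3$ and small $t$, let $h_{m,t}$ be $h_0$ times the exponential of a multiple of $\cos2\pi mx$, chosen so that the K\"ahler form is $2w\,\diff x\wedge\diff y$ with $w=1+t\cos2\pi mx$. Call its first positive eigenvalue $\Lambda(m,t)$. For $h_{m,t}$ close to $h_0$ this eigenvalue is still double, because $x\mapsto x+\frac13$ acts irreducibly on the perturbed plane of eigenfunctions.

We claim that $\Lambda(m,t)<\Lambda_0$ for $t\ne0$. In the coordinate $\tau=\int w\,\diff x\in\R/\Z$, the Rayleigh quotient of a function $f(\tau)$ is
\[
\frac{\Lambda_0}{(2\pi)^4}\cdot\frac{\int w^2(f'')^2\,\diff\tau}{\int f^2\,\diff\tau}.
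\]
The function $w$ has period $1/m$ in $\tau$, and $a=\int w^{-2}\diff\tau>(\int w^{-1}\diff\tau)^2=1$. Choose $f$ of mean zero with $f''=w^{-2}\cos2\pi\tau$. Then $\int w^2(f'')^2=a/2$, while the Fourier coefficient of $f$ along $\cos2\pi\tau$ gives $\int f^2\ge\frac12a^2(2\pi)^{-4}$. So the quotient is at most $\Lambda_0/a$, proving the claim.

Now take $X=\Sigma\times\Sigma$ and $L=\ell\boxtimes\ell$. For products of the above metrics close to $h_0\boxtimes h_0$, the cluster $\lambda_1,\dots,\lambda_4$ is uniformly isolated. It consists of the two double eigenvalues of the factors, with eigenfunctions pulled back from them. Fix a small $t_0>0$ and a large $k$ divisible by $3$, and consider $h_0\boxtimes h_{3,t}$ for $0\le t\le t_0$.

Translation by $\frac13$ in both factors preserves $L^k$. It generates an action of $\Z/3$ on Hermitian matrices which commutes with $P_k^*P_k$, and for which $H$ is equivariant. By Theorems \ref{eigenvalues} and \ref{eigenspaces}, $H$ followed by projection is an equivariant isomorphism $F_{1,4,k}\to V_{1,4}$. The latter space has no non-zero fixed vector, so each eigenspace in $F_{1,4,k}$ has even dimension. Thus $\nu_{1,k}=\nu_{2,k}$ and $\nu_{3,k}=\nu_{4,k}$, and
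\[
(\nu_{3,k}-\nu_{2,k})^2=\sum_{j=1}^4\nu_{j,k}^2-\frac14\Big(\sum_{j=1}^4\nu_{j,k}\Big)^2.
\]
This is real-analytic in $t\in[0,t_0]$, being a symmetric polynomial in an isolated group of eigenvalues of an analytic family of matrices. It is non-zero at $t_0$, by Theorem \ref{eigenvalues} and the claim. Hence it is non-zero for all sufficiently small $t>0$.

Put $\epsilon_k=e^{-k}$. Choose $0<t_k<1/k$ so small that $\nu_{2,k}<\nu_{3,k}$ at $t=t_k$ and $\Lambda(k,\epsilon_k)<\Lambda(3,t_k)<\Lambda_0$. The metrics
\[
h_0\boxtimes h_{3,t_k}\qquad\text{and}\qquad h_{k,\epsilon_k}\boxtimes h_{3,t_k}
\]
converge in $C^\infty$ to $h_0\boxtimes h_0$, so together with their limit they form a compact family. Each has $\lambda_0<\lambda_1=\lambda_2<\lambda_3$. The plane $V_{1,2}$ is pulled back from the second factor in the first case, and from the first factor in the second. As $k\to\infty$, these two planes converge to orthogonal planes.

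On the other hand, $\cos2\pi kx$ is invariant under the $k$-torsion translations of $\Sigma$. Their unitary lifts act irreducibly on $H^0(\Sigma,\ell^k)$ \cite[\S23]{mumford}. By Schur's lemma, $\Hilb_k(h_{k,\epsilon_k})$ is a multiple of $\Hilb_k(h_0)$. So the two product metrics define the same embedding and the same two-dimensional space $H(F_{1,2,k})$. A single plane cannot be close to two almost orthogonal planes.
\end{proof}

\end{document}
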